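\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{The Marcus--de Oliveira Conjecture in Order Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the determinantal conjecture of Marcus and de Oliveira for arbitrary complex normal matrices of order four, its first open case. Namely, we show that the determinant of the sum of two such matrices lies in the convex hull of the 24 values which it takes when the summands commute. To a separating line we attach a quadratic form in nine variables. This form has rank at most eight, while an analysis of critical points on the unitary group forces it to be non-degenerate.
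\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of two matrices do not determine the determinant of their sum, but for normal matrices they confine it to a compact set. For Hermitian matrices this set was found by Fiedler \cite{Fiedler}: it is an interval whose endpoints are attained by commuting summands. Marcus \cite{Marcus} and de Oliveira \cite{Oliveira} independently proposed the following extension.

\begin{conjecture}\label{conj}
Let $A,B$ be normal $n\times n$ matrices with eigenvalues $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$. Then $\det(A+B)$ lies in the convex hull of the numbers $\prod_{i=1}^n(a_i+b_{\sigma(i)})$, $\sigma\in\mathbb{S}_n$.
\end{conjecture}

The conjecture holds for $n\le3$ \cite{BMP} and when $A+B$ is singular \cite{DruryCload}. The determinant is a linear function of the squared moduli of the minors of the unitary matrix which relates the two eigenbases. Merikoski and Virtanen \cite{MV} asked whether this array of numbers is always a convex combination of the arrays belonging to permutation matrices, which would imply the conjecture. Drury \cite{Drury} showed that this fails for $n=4$. Order four is therefore the first case in which the convex weights have to depend on the spectra.

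Later progress has required additional assumptions. Shitov \cite{Shitov} treated the case where all eigenvalues are real except for three of one summand. The recent article \cite{Circle} proves the conjecture for every $n$ when one spectrum lies on a circle or a line, and \cite{Real} proves it for real normal matrices of order four. These two works are the closest to ours. Neither covers a generic pair of complex spectra in order four.

\subsection{Statement of results}

In this article we remove all additional assumptions in order four.

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} holds for all complex normal $4\times4$ matrices.
\end{theorem}

Write $A=\operatorname{diag}(a_i)$ and $B=U\operatorname{diag}(b_j)U^*$ with $U$ unitary. Then $(A+B)U$ is the entrywise product $M\circ U$ with $M=(a_i+b_j)$, so Theorem \ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:rank2}
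Let $M$ be a complex $4\times4$ matrix of rank at most two and $U\in\mathrm{U}(4)$. Then $\det(M\circ U)/\det U$ lies in the convex hull of the products $\prod_iM_{i\sigma(i)}$, $\sigma\in\mathbb{S}_4$.
\end{theorem}

The proof concerns linear inequalities in the squared minors which hold for all permutation matrices but fail for some unitary matrix. To each linear inequality we attach a quadratic form on $\mathbb{R}^9$, and we show
\begin{enumerate}
\item that the form has rank at most eight if the inequality comes from a matrix $M$ of rank two, and
\item that it is non-degenerate for every inequality which holds for the permutation matrices and fails on $\mathrm{U}(4)$.
\end{enumerate}
The argument is specific to order four. We do not settle the conjecture for $n\ge5$.

\begin{remark}
Several of our tools have precedents. The space $\cT$ below is the span of the Temperley--Lieb immanants of Rhoades and Skandera \cite{RS}, up to the sign character. Bounding the rank of the Hessian of a determinant is familiar from Mignon and Ressayre \cite{MR}. Proposition \ref{prop:entropy} resembles the relative entropy certificates of Chandrasekaran and Shah \cite{CS}, and the perturbation argument in Section \ref{sec:final} is of the kind used by Pataki \cite{Pataki}. The cone in Proposition \ref{prop:cone} is the one behind Drury's counterexample, and we claim no novelty for its description. We prove everything that we need.
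\end{remark}

\subsection{Outline of the article}

\begin{description}
\item[Section 2] We introduce a basis for the linear functions of the squared minors, bring a failing inequality into a normal form with thirteen non-negative weights and define its quadratic form.
\item[Section 3] We determine the sign pattern of a minimising unitary matrix. This yields inequalities between the weights and shows that the form has four positive eigenvalues.
\item[Section 4] Using two auxiliary forms we find five negative eigenvalues when suitable weights vanish.
\item[Section 5] We reduce the general case to that of at most five non-zero weights and prove Theorem \ref{thm:rank2}.
\end{description}

\section{Preliminaries}

This section translates the problem into linear algebra on the symmetric group.

\subsection{Minor functions}

Denote by $\cL$ the 10-dimensional space of real functions on $\mathbb{S}_4$ of the form $\ell(\sigma)=\sum_i\ell_{i\sigma(i)}$. We call a function $m$ on $\mathbb{S}_4$ \emph{balanced} if $\sum_\sigma m(\sigma)\ell(\sigma)=0$ for all $\ell\in\cL$, that is if $\sum_{\sigma(i)=j}m(\sigma)=0$ for all $i,j$. Let $\cT$ be the 14-dimensional space of real functions $s$ for which $\sgn\cdot s$ is balanced. It is stable under inversion of $\sigma$ and under passing to \emph{translates} $\sigma\mapsto s(\pi\sigma\pi')$. For an invertible matrix $U$ set
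\[
t(\sigma)=\frac{\sgn(\sigma)\prod_iU_{i\sigma(i)}}{\det U},\qquad s[U]=\sum_\sigma s(\sigma)t(\sigma)\;.
\]
Translating $s$ corresponds to permuting the rows and columns of $U$, and rescaling rows or columns leaves $t$ unchanged.

A \emph{minor function} is the indicator function $\chi_{IJ}$ of a set $\{\sigma:\sigma(I)=J\}$ with $|I|=|J|$. It lies in $\cT$, because of any three rows two belong both to $I$ or both to its complement, and exchanging them reverses the sign. Jacobi's identity for complementary minors gives
\begin{equation}\label{square}
\chi_{IJ}[U]=|\det U_{IJ}|^2\ge0,\qquad U\in\mathrm{U}(4)\;.
\end{equation}
The support of $\chi_{IJ}$ is called a \emph{face} if $|I|=1$ and a \emph{block} if $|I|=2$. The blocks are the sets $\{\sigma,\sigma\rho,\sigma\rho',\sigma\rho\rho'\}$ with disjoint transpositions $\rho,\rho'$, and we have
\begin{equation}\label{binomial}
t(\sigma)t(\sigma\rho\rho')=t(\sigma\rho)t(\sigma\rho')\;.
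\end{equation}

\subsection{A basis}

We refer to $l\in\{1,2,3,4\}$ as a vertex and to a two-element subset $e=kl$ as an edge. Its complement is $\bar e$, and $p(e)=\{e,\bar e\}$ is one of three \emph{pairings}. We label the permutations other than $\id$ as follows.
\begin{itemize}
\item $\tau_e$ is the transposition \emph{fixing} both vertices of $e$, and $v_{p(e)}=\tau_e\tau_{\bar e}$.
\item $u_1=(243)$, $u_2=(134)$, $u_3=(142)$, $u_4=(123)$ and $w_l=u_l^{-1}$.
\item For $e=kl$, $c_e$ is the 4-cycle for which $\{u_k,u_l,\tau_e,c_e\}$ is a block. For instance $c_{12}=(1324)$, and in general $c_{\bar e}=c_e^{-1}$.
\end{itemize}
These labels are compatible with conjugation by even permutations. Let $W_l$ be the indicator function of the face $\sigma(l)=l$, and let $X_{p(e)},Y_e,Z_e$ be those of the blocks
\[
\{\id,v_{p(e)},\tau_e,\tau_{\bar e}\},\qquad\{u_k,u_l,\tau_e,c_e\},\qquad\{w_k,w_l,\tau_e,c_{\bar e}\}\;.
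\]
Define $F(\id)=2$, $F(\tau_e)=F(u_l)=1$ and $F=0$ otherwise. Comparing values one finds for every edge $e=kl$ that
\begin{equation}\label{FZ}
F+Z_e=W_k+W_l+Y_{\bar e}\;.
\end{equation}
In particular $F\in\cT$. On the thirteen permutations $v_p,w_l,c_e$ the function $F$ vanishes, while $X_p,W_l,Y_e$ restrict to the delta functions. Hence each $s\in\cT$ has a unique expansion
\begin{equation}\label{expansion}
s=\varphi F+\sum_pS_pX_p+\sum_lP_lW_l+\sum_eC_eY_e\,,
\end{equation}
with \emph{weights} $S_p=s(v_p)$, $P_l=s(w_l)$ and $C_e=s(c_e)$. It follows that $s[U]$ is real for unitary $U$. Setting $\hat C_l=\sum_{e\ni l}C_e$, the remaining values of $s$ are
\begin{gather}
s(\tau_{kl})=\varphi+S_{p(kl)}+P_k+P_l+C_{kl},\qquad s(u_l)=\varphi+P_l+\hat C_l,\label{values}\\
s(\id)=2\varphi+\sum_pS_p+\sum_lP_l\;.\notag
\end{gather}

\begin{example}
The skew-symmetric matrix
\begin{equation}\label{K}
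K=\begin{pmatrix}0&-1&1&1\\1&0&-1&1\\-1&1&0&1\\-1&-1&-1&0\end{pmatrix}
\end{equation}
obeys $K^2=-3$, so $U=(1+3K)/\sqrt{28}$ is orthogonal. We find $F[U]=(2+6\cdot9-4\cdot27)/28^2<0$, although $F\ge0$. This is the phenomenon discovered in \cite{Drury}.
\end{example}

\subsection{Non-negative functions}

\begin{proposition}\label{prop:cone}
Let $s\in\cT$ be non-negative. If no translate of $s$ has $\varphi>0$, then $s$ is a non-negative combination of minor functions.
\end{proposition}

\begin{proof}
If some translate has $\varphi=0$ the assertion follows from (\ref{expansion}). Consider the three even and three odd cosets of the Klein four-group. The union of an even and an odd coset contains a block. If $s$ is positive on such a union, we subtract increasing multiples of that minor function until a new zero appears or some translate has $\varphi=0$. After repeating this and translating, we may assume that $s$ has a zero in each odd coset and that $\varphi<0$ for all translates.

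It now suffices to find a non-negative combination $s'$ of minor functions which agrees with $s$ on the even permutations. Indeed, by (\ref{values}) the difference $s-s'$ is then constant on each odd coset $\{\tau_e,\tau_{\bar e},c_e,c_{\bar e}\}$, and the three constants sum to zero. They are non-positive at the zeroes of $s$, so they vanish.

For even $b$ let the \emph{excess} $\epsilon(b)$ be $s(b)$ minus the sum of the other three values on its coset. Any two elements of an even coset form the even part of a block. A non-negative function on a coset without positive excess is a non-negative combination of the indicator functions of such pairs. So we only have to remove all positive excess by subtracting faces, keeping the even values non-negative. Two even permutations $b,b'$ from different cosets lie in a unique face. Its third even element $b''$ lies in the third coset, and
\begin{equation}\label{excess}
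2s(b'')\ge\epsilon(b)+\epsilon(b'),
\end{equation}
this being a translate of the inequality $s(u_l)\ge\varphi+P_l$.

Suppose first that there are $b_1,b_2,b_3$, one from each even coset and not in a common face, with all sums $\epsilon(b_i)+\epsilon(b_j)$, $i\ne j$, non-negative. For each pair subtract $\frac12(\epsilon(b_i)+\epsilon(b_j))$ times the face through $b_i,b_j$. By (\ref{excess}) the even values away from the $b_i$ stay non-negative, and each $b_i$ now has excess zero, as required.

Suppose there is no such triple. We may assume that the largest excess is $\epsilon=\epsilon(\id)>0$. The numbers $\alpha=\frac12(\sum_ls(w_l)-\epsilon)$ and $\alpha'=\frac12(\sum_ls(u_l)-\epsilon)$ are values of $-\varphi$ on translates, hence positive. Subtracting $\sum_lr_lW_l$ achieves our aim if $\sum_lr_l=\epsilon$ and $L_l\le r_l\le M_l$, where
\[
L_l=\max(0,\,s(w_l)-\alpha,\,s(u_l)-\alpha'),\qquad M_l=\min(s(w_l),s(u_l))\;.
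\]
By (\ref{excess}) we have $L_l\le M_l$. Exchanging the roles of $u$ and $w$ if necessary, $s(w_l)>s(u_l)$ for at most two $l$, whence $\sum M_l\ge\sum s(w_l)-2\alpha=\epsilon$. It remains to show $\sum L_l\le\epsilon$. If $L_l=s(w_l)-\alpha$ for two indices, then $\sum L_l\le\sum s(w_l)-2\alpha=\epsilon$, and likewise for $u$. Otherwise the non-zero $L$'s are among two numbers $\frac12(\epsilon+\epsilon(w_l))$ and $\frac12(\epsilon+\epsilon(u_k))$ with $k\ne l$. Each is at most $\epsilon$. If both occur, then $\epsilon(w_l)+\epsilon(u_k)<0$, as otherwise $\id,w_l,u_k$ would be a triple of the excluded kind. In all cases $\sum L_l\le\epsilon$.
\end{proof}

\subsection{The quadratic form}

For $s\in\cT$ define
\[
Q_s(\ell)=\frac12\sum_\sigma\sgn(\sigma)s(\sigma)\ell(\sigma)^2,\qquad\ell\in\cL\;.
\]
The constants lie in its kernel, so we regard $Q_s$ as a form on the 9-dimensional space $\bar\cL=\cL/\mathbb{R}$. We write $n_\pm(s)$ for its numbers of positive and negative eigenvalues.

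\begin{lemma}\label{lem:rank}
We have $Q_1=0$. If $M$ has rank at most two, $z(\sigma)=\prod_iM_{i\sigma(i)}$, $h\in\mathbb{R}$ and $\zeta\in\mathbb{C}$, then $s=h-\operatorname{Re}(\zeta z)$ lies in $\cT$ and $Q_s$ has rank at most eight.
\end{lemma}

\begin{proof}
Consider $\det(M_{ij}e^{\varepsilon\ell_{ij}})=\sum_\sigma\sgn(\sigma)z(\sigma)e^{\varepsilon\ell(\sigma)}$. Choose bases in which $M=\operatorname{diag}(*,*,0,0)$. One sees that the determinant is $O(\varepsilon^2)$, so $z\in\cT\otimes\mathbb{C}$. The coefficient of $\varepsilon^2$, which is $Q_z(\ell)$, is a constant times a $2\times2$ determinant of linear forms in the $\ell_{ij}$. The constant vanishes if $M$ has rank one, as for $z=1$. Thus $Q_z$ has rank at most four, and $Q_s=-\frac12(\zeta Q_z+\overline{\zeta Q_z})$.
\end{proof}

We shall use two coordinate systems on $\bar\cL$. For the first, normalise $\ell(\id)=0$ and put $y_e=\ell(\tau_e)$, $x_l=\ell(u_l)$ and $T_l=\sum_{e\ni l}y_e$. Pairing $\sgn\cdot\ell$ with our basis of $\cT$ gives
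\begin{equation}\label{coords}
\ell(v_{p(e)})=y_e+y_{\bar e},\qquad\ell(w_l)=T_l-x_l,\qquad\ell(c_{kl})=x_k+x_l-y_{kl}
\end{equation}
and $\sum_lx_l=\sum_ey_e$. This identifies $\bar\cL$ with a hyperplane in $\mathbb{R}^{10}$.

For the second, normalise $\ell_{i4}=\ell_{4j}=0$ and put $d_i=\ell_{ii}$, $(f_1,f_2,f_3)=(\ell_{23},\ell_{31},\ell_{12})$ and $(b_1,b_2,b_3)=(\ell_{32},\ell_{13},\ell_{21})$. The form of a block is $\sgn(\sigma)(\ell(\sigma)-\ell(\sigma\rho))(\ell(\sigma)-\ell(\sigma\rho'))$, and we obtain
\begin{equation}\label{forms}
\begin{aligned}
Q_{W_1}&=d_2d_3-f_1b_1,&Q_{X_{p(12)}}&=d_3(d_1+d_2-f_3-b_3),\\
Q_{Y_{12}}&=-(d_1-b_2)(d_2-b_1),&Q_{Z_{12}}&=-(d_1-f_2)(d_2-f_1),\\
Q_{Y_{34}}&=-f_3(b_3+d_3-f_1-f_2),
\end{aligned}
\end{equation}
together with the formulae arising by cyclic permutation of $1,2,3$. By (\ref{FZ}),
\begin{equation}\label{QF}
Q_F=\sum_{\mathrm{cyc}}(d_2d_3-f_1b_1-d_1f_1+f_2f_3)\;.
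\end{equation}
After a shift of the $b_i$ this is $\sum_{\mathrm{cyc}}(d_2d_3-f_1b_1)$, so $n_+(F)=4$ and $n_-(F)=5$.

\section{Critical points on the unitary group}

We now study the functions to which Proposition \ref{prop:cone} reduces the problem.

\begin{definition}
A function $s\in\cT$ is \emph{violating} if $\varphi=1$, all thirteen weights are non-negative and $s[U]<0$ for some $U\in\mathrm{U}(4)$.
\end{definition}

By (\ref{square}) a violating function stays violating when its weights are lowered, as long as they remain non-negative. We will use this throughout.

\subsection{The sign pattern of a minimiser}

\begin{lemma}\label{lem:signs}
Let $s\in\cT$ be strictly positive with $Q_s$ non-degenerate. Suppose that the minimum of $s[\,\cdot\,]$ on $\mathrm{U}(4)$ is zero and is attained at a matrix $U$ with $F[U]<0$. Then $n=st$ is balanced, $t(u_l)<0$ for all $l$, and $t>0$ on the other twenty permutations.
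\end{lemma}

\begin{proof}
The function $s[\,\cdot\,]$ is holomorphic on $GL_4(\mathbb{C})$ and its restriction to the real form $\mathrm{U}(4)$ has a critical zero at $U$. Hence all its derivatives vanish there. Applying $U_{ij}\partial/\partial U_{ij}$ shows that $n$ is balanced. Note also that $s[U]=0$ forces $\varphi\ge0$, so $s(u_l)\ge P_l>0$.

\emph{Reality.} Since $\operatorname{Im}t$ is orthogonal to $\cT$, it equals $\sgn\cdot\ell$ for some $\ell\in\cL$. As $\operatorname{Im}n$ is balanced, $\ell$ lies in the kernel of $Q_s$ and is a constant $\gamma$. The imaginary part of (\ref{binomial}) then reads $\gamma\,\chi_{IJ}[U]=0$ for every block. Thus $\gamma=0$ and $t$ is real.

Let $e=kl$. For a suitable ordering $i,j$ of $\bar e$, the two complementary minors belonging to $Z_e$ are
\begin{equation}\label{twominors}
U_{kk}U_{ij}-U_{kj}U_{ik}\qquad\text{and}\qquad U_{ll}U_{ji}-U_{li}U_{jl}\;.
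\end{equation}
By (\ref{FZ}) their common squared modulus exceeds $|U_{kk}|^2+|U_{ll}|^2$. So the second term of each is non-zero, that is $t(c_{\bar e})\ne0$, and no off-diagonal entry of $U$ vanishes. The off-diagonal positions form the edges of a cube whose vertices are the rows and columns. Its cycles are generated by the six sides, which correspond to the ratios $U_{ki}U_{lj}/(U_{kj}U_{li})$. Each of these is of the form $-t(v_p)/t(c_e)$ and hence real. We can therefore rescale rows and columns by phases to make the off-diagonal entries real. Then $\det U$ and the $U_{ll}$ are real as well, because $t(v_p)$ and $t(u_l)$ are.

\emph{Off-diagonal signs.} Each minor in (\ref{twominors}) is larger in modulus than its first term, so it has the sign of its second term. Since $Z_e[U]>0$ this gives $t(c_{\bar e})>0$ for all $e$. By (\ref{binomial}) the three numbers $t(v_p)$ have a common sign, and the six ratios have the opposite sign. This determines the off-diagonal signs of $U$ up to rescaling.

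Assume $t(v_p)<0$. Then we may take all off-diagonal entries positive, and $\det U=-1$. Orthogonality of rows $k,l$ requires $U_{kk}<0$ or $U_{ll}<0$, so we may assume $U_{11},U_{22},U_{33}<0$. If $U_{44}\ge0$, all terms in
\[
F[U]=W_4[U]+t(\id)+\sum_{k<l\le3}t(\tau_{kl})+\sum_{k\le3}t(u_k)-t(w_4)
\]
are non-negative. If $U_{44}<0$, the same is true in
\[
F[U]=\sum_{p\ne p(12)}\bigl(X_p[U]-t(v_p)\bigr)+t(\tau_{12})+t(\tau_{34})+\sum_lt(u_l)\;.
\]
Both contradict $F[U]<0$. Hence $t(v_p)>0$, we may take the off-diagonal signs of (\ref{K}), and $\det U=1$.

\emph{Diagonal signs.} Let $\varepsilon_l\in\{0,\pm1\}$ be the sign of $U_{ll}$. The signs of $t(w_l)$, $t(u_l)$, $t(\tau_{kl})$, $t(\id)$ are respectively $\varepsilon_l$, $-\varepsilon_l$, $\varepsilon_k\varepsilon_l$, $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$. We must show that all $\varepsilon_l=1$. They are not all $-1$, since then $F[U]>0$. Applying (\ref{values}) to $\sgn\cdot n\in\cT$ yields
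\[
2n(u_l)-n(\id)-n(w_l)+\sum_{k\ne l}n(w_k)+\sum_pn(v_p)+2\sum_{e\ni l}n(c_e)=0\;.
\]
The left hand side would be positive if $\varepsilon_l\le0\le\varepsilon_k$ for all $k\ne l$. The same identity for $\sigma\mapsto n(\sigma^{-1})$ excludes that $\varepsilon_l\ge0\ge\varepsilon_k$ for all $k\neq l$.

Up to even conjugation it remains to exclude $\varepsilon=(1,1,-1,-1)$. In this case orthogonality of the pairs of rows $13$, $14$, $23$, $24$ gives
\begin{align*}
|U_{12}U_{32}|&<|U_{14}U_{34}|,&|U_{13}U_{43}|&<|U_{12}U_{42}|,\\
|U_{24}U_{34}|&<|U_{21}U_{31}|,&|U_{21}U_{41}|&<|U_{23}U_{43}|,
\end{align*}
and the product of these inequalities is $t(c_{12})<t(c_{34})$. On the other hand, on the face $\sigma(1)=2$ the function $n$ is negative only at $w_3$, so $P_3|t(w_3)|>s(u_4)t(u_4)\ge P_4t(u_4)$. The face $\sigma(2)=1$ likewise gives $P_4|t(w_4)|>P_3t(u_3)$. Hence $t(w_3)t(w_4)>t(u_3)t(u_4)$, which by (\ref{binomial}) means $t(c_{12})>t(c_{34})$. This is a contradiction.
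\end{proof}

\subsection{Inequalities between the weights}

\begin{proposition}[entropy inequality]\label{prop:entropy}
Let $s$ be violating. Let $m\ne0$ be a balanced function with $m(u_l)\le0$ for all $l$ and $m\ge0$ elsewhere. Then
\begin{equation}\label{entropy}
\prod_{m(\sigma)\ne0}\left(\frac{s(\sigma)}{|m(\sigma)|}\right)^{m(\sigma)}<1\;.
\end{equation}
\end{proposition}

\begin{proof}
We first prove the weak inequality for a function $s$ as in Lemma \ref{lem:signs}. Since $\log|t|\in\cL$ and $m$ is balanced, the logarithm of the product equals $\sum m\log(|n|/|m|)$. Each face $\sigma(1)=j$ contains exactly one $u_l$. Both $|m(u_l)|$ and $|n(u_l)|$ are the sums of the respective values at the other five elements of that face. By concavity of the logarithm each of the four faces therefore makes a non-positive contribution.

Now let $s$ be violating. The function $E=\sum_pX_p+\sum_eZ_e$ vanishes at the $u_l$ and is positive elsewhere. By (\ref{FZ}) we have $(s+E)[U]\ge0$ on $\mathrm{U}(4)$. Let $r>0$ be the least number for which $s^0=s+rE$ has this property. Then $s^0$ is strictly positive on $\mathbb{S}_4$ and $\min_Us^0[U]=0$. At each minimiser $F[U]<0$. Otherwise $F[U]=E[U]=0$, and by (\ref{FZ}) all fourteen basis functions would vanish at $U$, whereas $1[U]=1$.

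Because $Q_F$ is non-degenerate, we can approximate $s^0$ by functions in $\cT$ with non-degenerate form. Subtracting from each its minimum over $\mathrm{U}(4)$ does not change the form. By compactness the approximants eventually satisfy all hypotheses of Lemma \ref{lem:signs}. Thus the weak inequality holds for $s^0$. Passing from $s^0$ to $s$ strictly lowers the factors with $m>0$ and leaves the others unchanged.
\end{proof}

\begin{corollary}\label{cor:ineq}
If $s$ is violating, then $S_pS_q<1$ for $p\ne q$. Moreover, for each edge $e=kl$, setting $\alpha=P_k$ and $\beta=P_l+S_{p(e)}$, we have
\begin{equation}\label{triangle}
(C_e-1)\alpha\beta<1+\alpha+\beta+C_e\;.
\end{equation}
\end{corollary}

\begin{proof}
For the first claim apply (\ref{entropy}) to $F+S_pX_p+S_qX_q$ with $m=-\sgn\cdot(F-X_p-X_q)$.

For the second, discard the weights which do not occur in it and write $C=C_e$. What remains is a convex combination of the two functions $F+\alpha W_k+\beta H+CY_e$ with $H=W_l$ and $H=X_{p(e)}$, so one of these is violating. If (\ref{triangle}) fails, we lower $C$ until equality holds. Then $C>1$ and
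\[
s(\tau_e)=(C-1)\alpha\beta,\qquad(1+\alpha+C)(1+\beta+C)=\alpha\beta C^2\;.
\]
The function $m=-\sgn\cdot(F-W_k-H+CY_e)$ has the required signs. In the two cases the product in (\ref{entropy}) equals
\[
\left(\frac{\alpha\beta C^2}{(1+\alpha+C)(1+\beta+C)}\right)^{C}=1\qquad\text{and}\qquad\left(\frac{\alpha\beta C}{1+\alpha+C}\right)^{C}>1
\]
respectively, which is a contradiction.
\end{proof}

\subsection{The positive eigenvalues}

\begin{proposition}\label{prop:plus}
If $s$ is violating, then $n_+(s)\ge4$.
\end{proposition}

\begin{proof}
Introduce a variable $\delta_e$ for each of the $r$ edges with $C_e>0$. We claim that
\[
N(\delta)=\sum_e\left(\frac{\delta_e^2}{C_e}+\frac{\delta_e^2}{s(\tau_e)}\right)-\sum_l\frac{(\sum_{e\ni l}\delta_e)^2}{s(u_l)}
\]
is positive definite. The substitution $\delta_e=\sqrt{C_e}\,\xi_e$ shows that failure of this property is a closed condition on $(C_e)\in\mathbb{R}^6_{\ge0}$. If it fails, lower the $C_e$ so that their sum is least subject to failure. Then $N$ is positive semi-definite with a non-zero kernel vector $\delta$. Taking absolute values does not increase $N$, so we may assume $\delta\ge0$. Put
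\[
\lambda_e=\frac{\delta_e}{C_e},\qquad\lambda_e'=\frac{\delta_e}{s(\tau_e)},\qquad\eta_l=\frac{\sum_{e\ni l}\delta_e}{s(u_l)}\;.
\]
Let $e=kl$ with $\delta_e>0$. The kernel equation is $\lambda_e+\lambda_e'=\eta_k+\eta_l$. Minimality gives $\partial N(\delta)/\partial C_e\le0$, that is $\eta_k^2+\eta_l^2\le\lambda_e^2+\lambda_e'^2$. Hence $\lambda_e\lambda_e'\le\eta_k\eta_l$. For $m=-\sgn\cdot\sum\delta_eY_e$ the product in (\ref{entropy}) is $\prod_e(\eta_k\eta_l/\lambda_e\lambda_e')^{\delta_e}\ge1$. This contradiction proves the claim.

Consider the form $\sum\sgn(\sigma)s(\sigma)g(\sigma)^2$ on the functions $g$ on the support of $s$. It is non-degenerate with $6+r$ negative eigenvalues. By (\ref{coords}) the space $\cL$ embeds into this space. It is orthogonal to the functions $s^{-1}\sum\delta_eY_e$, on which the form equals $-N$. So a subspace of $\cL$ on which $Q_s\le0$ has dimension at most six, and $n_+(s)\ge10-6$.
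\end{proof}

\section{Two auxiliary quadratic forms}

In this section $s\in\cT$ has $\varphi=1$ and non-negative weights. We derive a sufficient condition for $n_-(s)\ge5$ and verify it in a number of cases.

\subsection{Definition and duality}

Treat $y_e,x_l$ and a further variable $\mu$ as eleven independent coordinates and set
\begin{align*}
G_s={}&\sum_es(\tau_e)(y_e-\mu)^2-\sum_ls(u_l)(x_l-\mu)^2-s(\id)\mu^2\\
&-\sum_{p=\{e,\bar e\}}S_p(y_e+y_{\bar e}-\mu)^2-\sum_lP_l(T_l-x_l-\mu)^2\;.
\end{align*}
As $Q_s(\ell)=Q_s(\ell-\mu)$, it follows from (\ref{coords}) that on the hyperplane $\sum x_l=\sum y_e$ we have
\begin{equation}\label{QG}
-2Q_s=G_s+\sum_eC_e(\ell(c_e)-\mu)^2\ge G_s\;.
\end{equation}

Next, let $j$ run over the three pairings and the four vertices, and write $s_j$ for $S_p$ or $P_l$. Introduce a variable $\delta_j$ whenever $s_j>0$ and put $\delta_j=0$ otherwise. With $\delta(kl)=\delta_{p(kl)}+\delta_k+\delta_l$ define
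\begin{equation}\label{B}
B_s(\delta)=\sum_{s_j>0}\frac{\delta_j^2}{s_j}+\sum_l\frac{\delta_l^2}{s(u_l)}+\frac{(\sum_j\delta_j)^2}{s(\id)}-\sum_e\frac{\delta(e)^2}{s(\tau_e)}\;.
\end{equation}

\begin{lemma}\label{lem:dual}
$B_s$ is positive definite if and only if $G_s$ has six positive eigenvalues. In this case $n_-(s)\ge5$.
\end{lemma}

\begin{proof}
Consider the form
\begin{multline*}
\sum_{s_j>0}\frac{\delta_j^2}{s_j}+\sum_e\bigl(s(\tau_e)(y_e-\mu)^2-2(y_e-\mu)\delta(e)\bigr)\\
-\sum_l\bigl(s(u_l)(x_l-\mu)^2-2(x_l-\mu)\delta_l\bigr)-s(\id)\mu^2-2\mu\sum_j\delta_j\;.
\end{multline*}
Completing squares in $y_e-\mu$, $x_l-\mu$ and $\mu$ leaves $B_s$ together with six positive and five negative squares. Completing squares in the $\delta_j$ leaves $G_s$ together with one positive square for each variable $\delta_j$. Now compare the numbers of positive eigenvalues. The last assertion follows from (\ref{QG}).
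\end{proof}

\subsection{An explicit diagonalisation}

\begin{lemma}\label{lem:four}
Let $V>0$ and $q_{ab}=q_{ba}\ge0$ with $q_{12}q_{34}$, $q_{13}q_{24}$, $q_{14}q_{23}<V^2$. Then the form
\[
V\Bigl(\sum_az_a^2-\frac12\bigl(\sum_az_a\bigr)^2\Bigr)-2\sum_{a<b}q_{ab}z_az_b
\]
on $\mathbb{R}^4$ has three positive eigenvalues.
\end{lemma}

\begin{proof}
This holds for $q=0$. Scaling $q$, it is enough to prove non-degeneracy. Let $z\ne0$ be in the kernel and ordered so that $z_1\ge\cdots\ge z_4$. The equations are $V(z_a-\frac12\sum_bz_b)=\sum_{b\ne a}q_{ab}z_b$. If $z_3\ge0$, then for $a=4$ the left hand side is negative and the right hand side is not. So $z_3<0$, and by symmetry $z_2>0$. Adding the equations in pairs gives $q_{12}(z_1+z_2)\ge V|z_3+z_4|$ and $q_{34}|z_3+z_4|\ge V(z_1+z_2)$, whence $q_{12}q_{34}\ge V^2$. This contradicts the hypothesis.
\end{proof}

We call $s$ \emph{split} if there is a pairing $p$ such that $S_p=0$ and $C_e=0$ for $e\notin p$.

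\begin{proposition}\label{prop:split}
Let $s$ be split and satisfy the inequalities of Corollary \ref{cor:ineq}. Then $n_-(s)\ge5$. If in addition some $P_l$ vanishes, then $B_s$ is positive definite.
\end{proposition}

\begin{proof}
We may take $p=p(12)$. Collecting terms according to (\ref{values}), the coefficient of $S_{p(e)}$ in $G_s$ is $-2y_ey_{\bar e}$ and that of $P_1$ is $-2(x_1-y_{12})(x_1-y_{13}-y_{14})-2y_{13}y_{14}$. Let $\sum'$ denote the sum over $e=13,14,23,24$. Put $\omega=\sum'y_e-2\mu$ and
\begin{gather*}
C=C_{12},\qquad\theta=1+P_1+P_2+C,\qquad\kappa=P_1P_2/\theta,\\
\alpha=\tfrac12(y_{13}+y_{14}-y_{23}-y_{24}),\qquad\nu=x_1+x_2-y_{12}-\mu,\\
\xi=x_1-y_{12}-P_2\alpha/\theta,\qquad\eta=x_2-y_{12}+P_1\alpha/\theta,\qquad\zeta=P_1\xi+P_2\eta\;.
\end{gather*}
Define primed quantities by applying $(13)(24)$ to all indices. The four $y_e$ in $\sum'$ and $\omega,\xi,\eta,\nu,\xi',\eta',\nu'$ are independent coordinates. Using
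\[
(y_{12}-\mu)^2-(x_1-\mu)^2-(x_2-\mu)^2=2(x_1-y_{12})(x_2-y_{12})-\nu^2
\]
we find
\begin{multline}\label{Gsplit}
G_s=R+\tfrac12\omega^2+\bigl(2\theta\xi\eta+(\omega-2\nu)\zeta-(1+C)\nu^2\bigr)\\
+\bigl(2\theta'\xi'\eta'+(\omega-2\nu')\zeta'-(1+C')\nu'^2\bigr),
\end{multline}
where, with $\Delta=\sum'y_e^2-\frac12(\sum'y_e)^2$,
\begin{multline*}
R=\Delta+2\kappa\alpha^2+2\kappa'\alpha'^2-2S_{p(13)}y_{13}y_{24}-2S_{p(14)}y_{14}y_{23}\\
-2P_1y_{13}y_{14}-2P_2y_{23}y_{24}-2P_3y_{13}y_{23}-2P_4y_{14}y_{24}\;.
\end{multline*}
Since $2\alpha^2=\Delta+2y_{13}y_{14}+2y_{23}y_{24}$, the form $R$ is as in Lemma \ref{lem:four} with $V=1+\kappa+\kappa'$. The complementary pairs of coefficients are
\[
(S_{p(13)},S_{p(14)}),\qquad(P_1-\kappa,P_2-\kappa),\qquad(P_3-\kappa',P_4-\kappa')\;.
\]
They are non-negative. Inequality (\ref{triangle}) says $(C-1)\kappa<1$, so
\[
(P_1-\kappa)(P_2-\kappa)=\kappa(1+C+\kappa)<(1+\kappa)^2\le V^2\;.
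\]
The same holds for the primed pair, and $S_{p(13)}S_{p(14)}<1$. Thus $R$ has three positive eigenvalues.

We have $\sum x_l-\sum y_e=\nu+\nu'-\omega$. On the subspace $\omega=\nu=\nu'=0$ the form (\ref{Gsplit}) has five positive eigenvalues, and (\ref{QG}) gives $n_-(s)\ge5$.

For the second assertion we may assume $P_4=0$. On the subspace $\nu'=0$, $\nu=-\zeta/(1+C)$ we obtain
\[
G_s=R+\tfrac12(\omega+\zeta)^2+\Bigl(2\theta\xi\eta-\frac{C-1}{2(C+1)}\zeta^2\Bigr)+\xi'(2\theta'\eta'+P_3\omega)\;.
\]
The binary form in $\xi,\eta$ has discriminant $4\theta^2\bigl(1-\frac{C-1}{C+1}\kappa\bigr)>0$. So there are $3+1+1+1$ positive eigenvalues and Lemma \ref{lem:dual} applies.
\end{proof}

\subsection{Reduction by linear programming}

We call $s$ \emph{exceptional} if, after relabelling the vertices, $P_1,P_2,P_3,C_{12}$ and at least one of $S_{p(12)},C_{13}$ are non-zero.

\begin{proposition}\label{prop:LP}
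Let $s$ be violating and not exceptional, and suppose some $P_l$ vanishes. Then $B_s$ is positive definite. In particular $n_-(s)\ge5$.
\end{proposition}

\begin{proof}
Suppose $B_s(\delta)\le0$ with $\delta\ne0$, and fix a unitary $U$ with $s[U]<0$. Write $\delta_j=s_j\lambda_j$ and set
\[
\xi_l=\frac{\delta_l}{s(u_l)},\qquad\xi_0=\frac{\sum_j\delta_j}{s(\id)},\qquad\eta_e=\frac{\delta(e)}{s(\tau_e)}\;.
\]
Not all $\eta_e$ vanish, as otherwise $B_s(\delta)>0$. Now let the non-zero weights among the $S_p,C_e$ vary over non-negative values $S_p',C_e'$, and put $P_l'=P_l(1+\hat C_l')/(1+\hat C_l)$. For the resulting function $s'$ set $\delta_j'=s_j'\lambda_j$. Then $\delta_l'=s'(u_l)\xi_l$. The function
\[
L(s')=\sum_js_j'\lambda_j^2+\sum_ls'(u_l)\xi_l^2+s'(\id)\xi_0^2+\sum_e\bigl(s'(\tau_e)\eta_e^2-2\eta_e\delta'(e)\bigr)
\]
is affine in the variables, and $L(s)=B_s(\delta)$. Impose the two affine equations
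\[
\sum_j\delta_j'=s'(\id)\xi_0,\qquad L(s')=L(s)\;.
\]
They imply $B_{s'}(\delta')\le L(s')\le0$. They also imply $\delta'\ne0$, since otherwise $L(s')>0$. On the polyhedron so defined the affine function $s'[U]$ is bounded below and therefore attains its minimum at a vertex, where at most two variables are non-zero. No new non-zero weight has been created, so all hypotheses persist. We may thus assume that at most two of the nine weights $S_p,C_e$ are non-zero. By Proposition \ref{prop:split} the function $s$ is not split, which leaves two cases.

\emph{Case 1: the two weights are $C_{12},C_{13}$.} As $s$ is not exceptional, one of these edges is $e=kl$ with $P_l=0$. The terms of (\ref{B}) which depend on $C_e$ are
\[
\delta_k^2\left(\frac1{1+P_k+\hat C_k}-\frac1{1+P_k+C_e}\right),
\]
and they form a non-decreasing function of $C_e$. Setting $C_e=0$ gives a split violating function with $B_s(\delta)\le0$, contradicting Proposition \ref{prop:split}.

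\emph{Case 2: the two weights are $S=S_{p(12)}$ and $C=C_{12}$.} Assume $P_1\ge P_2$. If $P_2>0$, then $P_3=P_4=0$ since $s$ is not exceptional. If $P_2=0$, then in (\ref{B}) the terms with denominators $s(u_l)$ and $s(\tau_{2l})$ cancel for $l=3,4$. We omit these terms and repeat the above reduction with $S,C,P_3,P_4$ as free variables and only $P_1$ tied to $C$. At most two of the four variables survive, and these must be $S,C$, since otherwise the result is split. So in either case we may assume $P_3=P_4=0$. Then
\[
B_s=D(P_1)\delta_1^2+D(P_2)\delta_2^2+\frac{\delta_p^2}{S(1+S)}+\frac{C-1}{s(\id)s(\tau_{12})}(\delta_1+\delta_2+\delta_p)^2,
\]
where $p=p(12)$, terms with zero weight are omitted, and
\[
D(a)=\frac1a+\frac1{1+a+C}-\frac2{1+a}=\frac1{a(1+a)}\left(1-\frac{aC}{1+a+C}\right)\;.
\]
Note that $D(a)>0$ exactly when $(C-1)a<C+1$, and that $aD(a)$ decreases on this range. Put $\beta=P_2+S$.

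If $D(\beta)\le0$, then $C>1$, and (\ref{triangle}) forces $(C-1)P_1<C+1$. All coefficients in the last expression for $B_s$ are then positive, a contradiction. If $D(\beta)>0$, the Cauchy--Schwarz inequality gives
\[
D(P_2)\delta_2^2+\frac{\delta_p^2}{S(1+S)}\ge\beta D(\beta)\left(\frac{\delta_2^2}{P_2}+\frac{\delta_p^2}{S}\right)\ge D(\beta)(\delta_2+\delta_p)^2\;.
\]
Hence $B_s(\delta)\ge B_{\tilde s}(\delta_1,\delta_2+\delta_p)$ for $\tilde s=F+P_1W_1+\beta W_2+CY_{12}$. By (\ref{triangle}) and Proposition \ref{prop:split} the form $B_{\tilde s}$ is positive definite, so $\delta_1=\delta_2+\delta_p=0$. But then $B_s(\delta)$ is the left hand side of the last display, which is positive. This contradiction completes the proof.
\end{proof}

\section{The signature of a violating function}\label{sec:final}

We treat the two smallest exceptional cases by a direct computation and then show that no further case needs to be considered.

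\subsection{The exceptional cases}

\begin{lemma}\label{lem:exceptional}
Let $s$ be violating and exceptional with exactly five non-zero weights. Then $n_-(s)=5$.
\end{lemma}

\begin{proof}
Scaling the weights down joins $s$ to $F$ through functions of the same kind, so it suffices to show that $Q_s$ is non-degenerate. After an even conjugation the non-zero weights are $P_1,P_2,P_3$, $C=C_{12}$ and one of $S=S_{p(12)}$, $C'=C_{13}$. Put $a_l=1+P_l$. By (\ref{forms}) and (\ref{QF}),
\begin{multline*}
Q_s=\sum_{\mathrm{cyc}}\bigl(a_1(d_2d_3-f_1b_1)-d_1f_1+f_2f_3\bigr)+Sd_3(d_1+d_2-f_3-b_3)\\
-C(d_1-b_2)(d_2-b_1)-C'(d_3-b_1)(d_1-b_3)\;.
\end{multline*}

Suppose $C'=0$. Two of the kernel equations read $b_2=d_1-a_1f_1/C$ and $b_1=d_2-a_2f_2/C$. Writing $(f_1,f_2,d_3)=a_3(g_1,g_2,g_3)$ and $\Lambda=a_3(1+a_1a_2/C)$, the other seven become
\begin{gather*}
f_3=-Sg_3,\qquad b_3=g_1+g_2-(1+S)g_3,\\
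d_2+(a_2+S)g_3=g_1+a_2g_2,\qquad d_1+(a_1+S)g_3=g_2+a_1g_1,\\
(a_1+S)d_2+(a_2+S)d_1=(1+S)f_3+Sb_3,\\
a_2d_1+d_2-f_3=\Lambda g_1,\qquad a_1d_2+d_1-f_3=\Lambda g_2\;.
\end{gather*}
The weights $P_3$ and $C$ enter only through $\Lambda$. We can set $P_3=0$ and lower $C$ to a positive value so that $\Lambda$, and hence the dimension of the kernel, is unchanged. The new function is violating and not exceptional. Its form is non-degenerate by Propositions \ref{prop:plus} and \ref{prop:LP}.

Suppose $S=0$. The form $Q_s$ is affine in $(f_1,b_2,b_3)$, and the coefficients of these three variables are independent linear forms in the other six. So $Q_s$ is the sum of three hyperbolic planes and of its restriction to the subspace where these variables and their coefficients vanish. Put $\alpha=1+a_1a_2/C$, $\alpha'=1+a_1a_3/C'$ and $\theta=1+P_2+P_3$. On that subspace
\[
a_1b_1=f_2+f_3-d_1,\quad a_1d_2=\alpha f_2+f_3-d_1,\quad a_1d_3=f_2+\alpha'f_3-d_1,
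\]
and substitution gives
\[
a_1Q_s=-\theta d_1^2+(P_3\alpha-P_1a_2)d_1f_2+(P_2\alpha'-P_1a_3)d_1f_3+(\alpha\alpha'+P_1)f_2f_3\;.
\]
The determinant of this ternary form is a non-zero multiple of
\begin{multline*}
\theta(\alpha\alpha'+P_1)+(P_3\alpha-P_1a_2)(P_2\alpha'-P_1a_3)\\
=(a_3\alpha-P_1P_2)(a_2\alpha'-P_1P_3)+a_1P_1\theta\;.
\end{multline*}
For the edges $12$ and $13$ inequality (\ref{triangle}) says $\alpha>P_1P_2$ and $\alpha'>P_1P_3$, so this number is positive.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:signature}
If $s$ is violating, then $n_+(s)=4$ and $n_-(s)=5$. In particular $Q_s$ has rank nine.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:plus} we only have to exclude $n_-(s)\le4$. Assume this holds and let $s[U]<0$. Slightly increasing the thirteen numbers $X_p[U],W_l[U],Y_e[U]$, we obtain an affine function $\Phi$ of the weights with strictly positive coefficients such that $\Phi(s)<0$ and $\Phi(s')\ge s'[U]$ for all non-negative weights. The set of non-negative weights with $n_-\le4$ is closed, so $\Phi$ attains its minimum there on a compact set. Replace $s$ by a minimiser for which the sum of the squared weights is largest. It is again violating.

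We claim that $s$ has at most five non-zero weights. By Proposition \ref{prop:plus} there is a 4-dimensional subspace $\mathcal{V}\subset\bar\cL$ on which $Q_s$ is positive definite. Its orthogonal complement has dimension five and so contains some $\ell\ne0$ with $Q_s(\ell)\ge0$. If six weights were non-zero, there would be a non-zero combination $g$ of the corresponding basis functions such that $\ell$ is $Q_g$-orthogonal to $\mathcal{V}\oplus\mathbb{R}\ell$, as these are five linear conditions. For small $\varepsilon$ both functions $s\pm\varepsilon g$ have non-negative weights, and their forms are positive semi-definite on $\mathcal{V}\oplus\mathbb{R}\ell$. Hence both have $n_-\le4$, so both minimise $\Phi$, and one has a larger sum of squared weights than $s$. This proves the claim.

If all four $P_l$ are non-zero, at most one other weight is, so $s$ is split and Proposition \ref{prop:split} applies. Otherwise either Proposition \ref{prop:LP} or Lemma \ref{lem:exceptional} applies. In each case $n_-(s)\ge5$, a contradiction.
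\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank2}]
Let $z(\sigma)=\prod_iM_{i\sigma(i)}$, so that $z[U]=\det(M\circ U)/\det U$. If $z[U]$ lies outside the convex hull of the $z(\sigma)$, there are $\zeta\in\mathbb{C}$ and $h\in\mathbb{R}$ such that $s=h-\operatorname{Re}(\zeta z)$ is non-negative on $\mathbb{S}_4$ while $s[U]<0$. By Lemma \ref{lem:rank} we have $s\in\cT$, and by (\ref{square}) it is not a non-negative combination of minor functions. According to Proposition \ref{prop:cone} we can permute the rows and columns of $M$ and $U$ and rescale $(h,\zeta)$ so that $\varphi=1$. The weights are values of $s$ and hence non-negative, so $s$ is violating. Then $Q_s$ has rank nine by Theorem \ref{thm:signature} and rank at most eight by Lemma \ref{lem:rank}. This contradiction proves Theorem \ref{thm:rank2}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
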